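\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\vx}{\mathbf{x}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}

\title{Truthful $k$-Center Mechanisms Beyond the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the real line, a truthful lottery can place $k$ facilities so that the expected maximum cost is at most twice the optimum, no matter how large $k$ is. Does a constant factor survive on a network? We show that it does not. Already on a binary tree, every mechanism that is truthful in expectation has ratio at least $2k-o(1)$, even if it is given a bound on the optimal radius and may open $n^{o(1)}$ facilities. Either concession suffices for a ratio of $O(k)$ on every network. These mechanisms have a form whose truthfulness is easy to verify. The lower bound argument also gives $2\sqrt{k}$ in Euclidean spaces and the optimal ratio of truthful minimax approval voting.
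\end{abstract}

\section{Introduction}

In the $k$-center problem, we place $k$ facilities so as to minimize the largest distance from an agent to her nearest facility. When locations are private and payments are unavailable, we need a \emph{truthful} mechanism, under which no agent gains by misreporting. This was one of the first problems in approximate mechanism design without money~\cite{PT13}, and on the line it has a satisfying answer. The \textsc{Equal Cost} mechanism of Fotakis and Tzamos~\cite{FT16} is truthful in expectation and has approximation ratio $2$ for every $k$.

Much less is known on networks. For one facility a dictatorship has ratio $2$, and Alon et al.~\cite{AFPT10} proved that randomization cannot improve on this, even on trees. For several facilities we know of no lower bound above $2$ for randomized mechanisms. Nor do we know of any guarantee on general networks that is independent of the number of agents. In particular, it has remained possible that a single constant works for all $k$ and all networks.

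We rule this out, and we show that the loss is linear in $k$ in two natural relaxations of the problem. A difficulty in designing such mechanisms is that a report affects the outcome in many indirect ways: it can move other facilities, use up the budget, or change the scale at which the mechanism operates. Our way around this resembles the approach of Br\^anzei and Procaccia~\cite{BP15}. They proposed to restrict attention to mechanisms, written as trees, whose truthfulness can be \emph{verified} by a simple test, and to ask only afterwards how good those mechanisms can be. Their purpose was to convince the agents, and their case study was one facility on the line.

\subsection{Our Approach and Results}
\label{subsec:res}

Our presentation follows the three steps of~\cite{BP15}: fix a representation, give a test for truthfulness, and measure the quality of the mechanisms that pass it.

\begin{enumerate}
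\item[I] In \S\ref{sec:step1}, we represent mechanisms as \emph{menu trees}. Each node offers one agent a set of sites, and a facility opens at her favorite site if this helps her. In a \emph{threshold tree}, the menu consists of all points at distance at least $\theta$ from the open facilities.

\item[II] In \S\ref{sec:step2}, we show that a menu tree is truthful if its menus shrink along every edge. For a threshold tree it is enough to check that $\theta$ never decreases. The test ignores how $\theta$ is computed, which leaves us free to tune it.

\item[III] In \S\ref{sec:step3}, we show that threshold trees are optimal up to a factor of about $2$. Given a bound $r$ on the optimal radius, a deterministic threshold tree opens $k$ facilities and guarantees cost $(4k-2)r$. Without such a bound, we calibrate $\theta$ on a growing random sample. This gives ratio $(4+\epsilon)k$ with $O(\epsilon^{-1}k\log n)$ facilities in expectation. Conversely, no truthful mechanism of any form has ratio below $2k-o(1)$ on trees, even with both concessions. On regular trees of large degree, the constant $2$ is exact.
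\end{enumerate}

Figure~\ref{tab:summary} collects these bounds. The lower bound applies in particular to the standard model, with $k$ facilities and no side information. We do \emph{not} prove an upper bound in that model.

\begin{figure}[t]
\centering\small
\begin{tabular}{|l||c|c|}
\hline
\emph{Networks} & Lower bound & Upper bound\\
\hline\hline
$k$ facilities & $2k$ & open\\
\hline
$k$ facilities, radius given & $2k$ & $4k-2$\\
\hline
$O(\epsilon^{-1}k\log n)$ facilities & $2k$ & $(4+\epsilon)k$\\
\hline
\end{tabular}
\quad
\begin{tabular}{|l||c|}
\hline
\emph{Other domains} & Lower bound\\
\hline\hline
Euclidean space & $2\sqrt{k}$\\
\hline
Approval voting & $3-\frac{2}{k+1}$ (tight)\\
\hline
\end{tabular}
\caption{The results of \S\ref{sec:step3}. Lower bounds are for truthfulness in expectation, and hold in the limit of large instances. The number of facilities in the last row on the left is an expectation.}
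\label{tab:summary}
\end{figure}

\subsection{Related Work}

Procaccia and Tennenholtz~\cite{PT13} showed that the best randomized ratio for the maximum cost on the line is $3/2$ for one facility, and between $3/2$ and $5/3$ for two. Escoffier et al.~\cite{EGTPS11} treated instances with $k+1$ agents. \textsc{Equal Cost}~\cite{FT16} handles any number of agents on the line and on the circle; on the line, it even keeps each agent's expected cost below the optimal radius. Our lower bounds apply to this weaker, per-agent objective as well. Deterministic mechanisms with exactly $k$ facilities have unbounded ratio already for two facilities on a star~\cite{FT14}. Recent work on the maximum cost in Euclidean spaces~\cite{GKSS26,HI26} concerns a single facility. For the social cost, which we do not study, see~\cite{LSWZ10,AMS26,Jia26}.

The closest earlier work is the one-facility lower bound of Alon et al.~\cite{AFPT10}. They repeatedly spread a group of colocated agents down a tree, and follow a branch that the facility is unlikely to occupy. That descent is theirs. What we add is that it proceeds at almost full speed against any moderate number of facilities, while the optimum shrinks by a factor of $k$. We also state it in a form that applies outside trees. Br\^anzei and Procaccia~\cite{BP15} similarly plant their hard instance for the maximum cost where the mechanism has little presence. They also use a random sample of agents in place of the full profile, as we do in Theorem~\ref{thm:sample}.

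Our mechanisms borrow from online clustering. Opening a facility for a sufficiently distant arrival, and raising the bar over time, appear in~\cite{CCFM97,Mey01,LSS16}. Our count of the agents missed by a sample is an instance of Clarkson's sampling argument~\cite{Cla95}. Those algorithms ignore incentives. Fotakis and Tzamos~\cite{FT13} make sequential rules truthful by \emph{forcing} an agent to use the facility opened at her report. In our model every agent uses her nearest facility. She is deterred from exaggerating because the menu contains no site close to the existing facilities.

Caragiannis et al.~\cite{CKM10} studied truthful rules for minimax approval voting with committees of size $k$. They proved an upper bound of $3-2/(k+1)$, and a lower bound of $2-2/(k+1)$ for deterministic rules. To our knowledge this gap had not been closed.

\section{Step I: Representing the Mechanisms}
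\label{sec:step1}

A \emph{network} is a metric space $(X,d)$ in which any two points are joined by a shortest path and closed bounded sets are compact. Examples are finite connected graphs whose edges are line segments, regular trees with unit edges, and finite-dimensional normed spaces. We write $d(x,F)=\inf_{z\in F}d(x,z)$, with $d(x,\emptyset)=\infty$.

There are $n$ agents, with location profile $\vx=\langle x_1,\ldots,x_n\rangle\in X^n$. A mechanism $\cM$ maps each profile to a lottery over nonempty finite sets $F\subseteq X$ of facilities. The cost of location $x$ under a lottery $L$ is $\cost(x,L)=\E_{F\sim L}[d(x,F)]$. The benchmark is always the optimal radius with $k$ facilities,
\[
\OPT(\vx)=\min_{|F|\le k}\ \max_i d(x_i,F).
\]
A mechanism has \emph{ratio} $\alpha$ if $\E[\max_i d(x_i,F)]\le\alpha\cdot\OPT(\vx)$ for all $\vx$. A mechanism that is \emph{given the radius} has a public parameter $r$. It must be truthful on all profiles, but it only has to guarantee expected maximum cost $\alpha r$ on those with $\OPT(\vx)\le r$.

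\subsection{Deterministic Mechanisms}

A \emph{menu tree} is a rooted tree with the following parts.
\begin{itemize}
\item \emph{Internal nodes}: each is labeled by an agent and a closed set $Z\subseteq X$, her \emph{menu}. The root's menu is nonempty. Every agent appears exactly once on each path from the root to a leaf.
\item \emph{Edges}: a node has one outgoing edge for each possible report of its agent.
\end{itemize}
The execution starts at the root with $F=\emptyset$. Suppose that the current agent reports $x$. If $d(x,Z)<d(x,F)$, a point of $Z$ nearest to $x$ is added to $F$, with ties broken by a fixed rule; we say that the agent \emph{opens} this facility. The execution then follows the edge labeled $x$. On reaching a leaf, it outputs $F$.

Our trees have a short description. For a set $F$ and a number $\theta\ge0$, let
\[
Z(F,\theta)=\{z\in X: d(z,F)\ge\theta\}.
\]
A \emph{threshold tree} is specified by an order of the agents and an \emph{increment rule} $\delta$, which maps sequences of reports to numbers (Algorithm~\ref{alg:threshold}). The agents are numbered in that order.

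\begin{algorithm}[t]
\caption{\textsc{Threshold}$(\delta)$}
\label{alg:threshold}
$F\leftarrow\emptyset$, $\theta\leftarrow0$\;
\For{$t=1,\ldots,n$}{
  \If{$d(x_t,Z(F,\theta))<d(x_t,F)$}{
    add to $F$ a point of $Z(F,\theta)$ nearest to $x_t$\;
    $\theta\leftarrow\theta+\delta(x_1,\ldots,x_t)$\;
  }
}
\Return $F$\;
\end{algorithm}

For example, take the line, with $F=\{0\}$ and $\theta=4$. An agent at $5$ opens a facility at $5$. An agent at $3$ opens one at $4$. An agent at $2$ opens nothing, and no report would get her a facility closer than the one at $0$.

\subsection{Randomized Mechanisms}

A randomized menu tree is a distribution over menu trees, chosen independently of the reports. The only one we need fixes an increment rule and orders the agents uniformly at random. The agents who precede a given agent then form a random sample of the others. Our lower bounds assume none of this structure.

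\section{Step II: Verifying Truthfulness}
\label{sec:step2}

A mechanism is \emph{truthful in expectation} if for every profile $\vx$, agent $i$ and report $x_i'$,
\[
\cost(x_i,\cM(\vx))\le\cost(x_i,\cM(x_i',\vx_{-i})).
\]
A deterministic mechanism with this property is \emph{truthful}. A distribution over truthful deterministic mechanisms is \emph{universally truthful}, and is in particular truthful in expectation.

\subsection{Deterministic Mechanisms}

The verifier of~\cite{BP15} compares every pair of leaves. For menu trees, a sufficient test compares only the two ends of each edge. Call a menu tree \emph{nested} if the menu of every internal node is contained in the menu of its parent.

\begin{theorem}
\label{thm:verify}
Every nested menu tree is truthful.
\end{theorem}

\begin{proof}
Fix an agent with true location $x$, and fix the other reports. The node at which she acts, its menu $Z$, and the set $F$ of facilities open at that time do not depend on her report. By nestedness, every facility opened from then on lies in $Z$. Her final cost is therefore at least $d(x,F\cup Z)$, whatever she reports. If she reports $x$, her cost is $d(x,F\cup Z)$ immediately after her turn, and facilities are never closed.
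\end{proof}

The proof compares her worst outcome under the truth with her best outcome under a lie. Nested menu trees are thus also obviously strategyproof in the sense of Li~\cite{Li17}.

If $F\subseteq F'$ and $\theta\le\theta'$, then $Z(F',\theta')\subseteq Z(F,\theta)$. For threshold trees, the test therefore reduces to checking a sign.

\begin{corollary}
\label{cor:threshold}
A threshold tree with nonnegative increments is truthful. It remains truthful if all menus after the $k$'th opening are replaced by the empty set.
\end{corollary}

\subsection{Randomized Mechanisms}

A distribution over nested menu trees is universally truthful by Theorem~\ref{thm:verify}. The sign of the increments does not depend on the order of the agents, so a single check covers all $n!$ orders.

\section{Step III: Measuring the Quality of the Mechanisms}
\label{sec:step3}

Truthfulness is now settled for every nonnegative increment rule, and it remains to choose one. Small increments keep costs low, and large increments keep the number of facilities low. The next lemma makes both statements precise. Proofs for this section are in the appendix.

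\begin{lemma}
\label{lem:window}
Consider an execution of a threshold tree with nonnegative increments on a network.
\begin{enumerate}
\item[(a)] An agent who acts at threshold $\theta$ has final cost at most $\theta$.
\item[(b)] If an agent at $x$ opens a facility at threshold $\theta$, and a later agent at $x'$ opens one at threshold $\theta'$, then $\theta'-\theta<2d(x,x')$.
\end{enumerate}
\end{lemma}

By part (b), all openings by a cluster of radius $r$ take place while the threshold crosses a window of length $4r$. Since there are only $k$ clusters, the threshold cannot grow much beyond $4kr$.

\subsection{Deterministic Mechanisms}

If the radius is given, we can cross each window in a single step, by using the constant increment $4r$.

\begin{theorem}
\label{thm:known}
For every network, $k\ge1$ and $r\ge0$, there is a truthful deterministic mechanism that opens at most $k$ facilities and has maximum cost at most $(4k-2)r$ whenever $\OPT(\vx)\le r$.
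\end{theorem}

\subsection{Randomized Mechanisms}

If the radius is not given, we estimate it from the agents who have already acted. Their costs are fixed by then, so they have no reason to distort the estimate. For a collection $S$ of reports, let $\rho(S)$ be the largest $\sigma$ such that some $k+1$ of them are at pairwise distances at least $\sigma$. If $S$ has at most $k$ reports, let $\rho(S)=0$. We use a uniformly random order and the rule
\begin{equation}
\label{eq:rule}
\delta(x_1,\ldots,x_t)=\tfrac{\epsilon}{2}\,\rho(x_1,\ldots,x_t).
\end{equation}

\begin{theorem}
\label{thm:sample}
For every network, $k\ge1$ and $0<\epsilon\le1$, there is a universally truthful mechanism whose maximum cost is always at most $(4+\epsilon)k\cdot\OPT(\vx)$, and which opens at most $1+19\,\epsilon^{-1}k\lceil\log_2n\rceil$ facilities in expectation.
\end{theorem}

In both theorems the cost halves if every agent has an unoccupied branch next to her.

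\begin{corollary}
\label{cor:regular}
Let $X$ be a regular tree of degree at least $\max\{n,3\}$, and let the agents be located at vertices. Then the guarantees of Theorems~\ref{thm:known} and~\ref{thm:sample} improve to $2kr$ and $(2+\epsilon/2)k\cdot\OPT(\vx)$, respectively.
\end{corollary}

Could a mechanism that is harder to verify do much better? Our main result says no.

\begin{theorem}
\label{thm:lower}
Let $X$ be a regular tree of degree at least $3$ with unit edges. Let $K\ge k\ge1$, $0<\epsilon<1$ and $n\ge(2K)^{36k/\epsilon^2}$. There is a number $r>0$, depending only on $k$, $K$ and $\epsilon$, with the following property. For every mechanism that is truthful in expectation and opens at most $K$ facilities in expectation on each profile, there is a profile of vertices with $\OPT(\vx)\le r$ on which some agent has expected cost at least $(1-\epsilon)\,2kr$.
\end{theorem}

The proof uses only a binary subtree of finite depth. Its idea is to spread the agents at one vertex over many descendants. Truthfulness prevents the cost of the vacated vertex from falling. Most descendants have no facility in their direction, so their cost is larger by almost their depth. We move to one of them and repeat. The cost grows nearly as fast as the length of the path that we trace, while $k$ facilities cover this path with a radius of about a $1/(2k)$ fraction of its length.

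\begin{corollary}
\label{cor:main}
Fix $k$ and let $n\to\infty$. On trees, every mechanism that is truthful in expectation and opens $n^{o(1)}$ facilities has ratio at least $2k-o(1)$, even if it is given the radius. In particular, no constant ratio is achievable for all $k$. In the two settings of Theorems~\ref{thm:known} and~\ref{thm:sample}, the optimal ratio on networks is $\Theta(k)$, and on the trees of Corollary~\ref{cor:regular} its constant is $2$.
\end{corollary}

The line is the regular tree of degree $2$. Going from degree $2$ to degree $3$ thus raises the best ratio from at most $2$ to at least $2k$.

\subsection{Other Domains}

The descent needs only that a location has many neighbors, few of which any one outcome can favor. Orthogonal directions in Euclidean space have this property.

\begin{theorem}
\label{thm:euclid}
For all $K\ge k\ge1$ and $0<\epsilon<1$, there is a dimension $D=\mathrm{poly}(K,1/\epsilon)$ such that, for all large $n$, every mechanism on $\mathbb{R}^D$ that is truthful in expectation and always opens at most $K$ facilities has ratio at least $(1-\epsilon)\,2\sqrt{k}$.
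\end{theorem}

In \emph{minimax approval voting}, each voter's type is a subset of the candidates, possibly empty. The outcome is a committee of exactly $k$ candidates. A voter's cost is the size of the symmetric difference between her set and the committee, and the objective is again the maximum cost. The rule that elects the $k$ most approved candidates, with a fixed tie-breaking order, is truthful and has ratio at most $3-2/(k+1)$~\cite{CKM10}. This is optimal, even among randomized rules.

\begin{theorem}
\label{thm:approval}
For every $k\ge1$ and $\epsilon>0$, with sufficiently many candidates and voters, every minimax approval rule that is truthful in expectation has ratio at least $3-\frac{2}{k+1}-\epsilon$.
\end{theorem}

\section{Discussion}
\label{sec:disc}

The main question left open is whether $O(k)$ is achievable with exactly $k$ facilities and no side information. Such a mechanism would have to be randomized~\cite{FT14}, and it could not be nested. A nested tree must serve each agent before it has seen the next one, and a sequence of ever more distant agents exhausts any fixed budget. One would need to close facilities, and a test for truthfulness that allows this.

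There are also quantitative gaps. On general networks the constant lies between $2$ and $4$, and in high-dimensional Euclidean spaces the order lies between $\sqrt{k}$ and $k$. Our lower bound uses exponentially many agents in $k$, and we do not know whether polynomially many suffice.

More broadly, verifiability was introduced in~\cite{BP15} as a restriction for which one expects to pay. Here the price is at most a factor of about $2$. Because the test ignores how the threshold is computed, we could insert a statistical estimator without reconsidering incentives. Other min-max problems may admit the same treatment.

\appendix

\section{Proofs for Step III: Upper Bounds}

Throughout this appendix, if $\OPT(\vx)\le r$ we fix an optimal solution and assign each agent to a nearest facility in it. This partitions the agents into at most $k$ \emph{clusters}, each of diameter at most $2r$.

\subsection{Deterministic Mechanisms}

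\noindent\textbf{Lemma~\ref{lem:window}} (restated):
\emph{In a threshold tree with nonnegative increments, (a) an agent who acts at threshold $\theta$ has final cost at most $\theta$; and (b) if an agent at $x$ opens a facility at threshold $\theta$, and a later agent at $x'$ opens one at threshold $\theta'$, then $\theta'-\theta<2d(x,x')$.}

\begin{proof}
(a) Let the agent be at $x$, and let $F$ be the set of facilities open before her turn. If $d(x,F)<\theta$, we are done. Otherwise $x\in Z(F,\theta)$, and her cost after her turn is $0$.

(b) Let $F$ and $F'$ be the sets open just before the two turns, and write $Z=Z(F,\theta)$ and $Z'=Z(F',\theta')$. Let $z$ be the facility opened by the first agent, and let $u=d(x,z)=d(x,Z)$. Then $F\cup\{z\}\subseteq F'$ and $\theta'\ge\theta$. We claim that
\begin{equation}
\label{eq:recede}
d(x,Z')\ge u+\theta'-\theta.
\end{equation}
Take any $w\in Z'$. There are two cases.
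\begin{enumerate}
\item Suppose that $x\in Z$. Then $z=x$ and $u=0$. Since $z\in F'$, we have $d(x,w)\ge\theta'\ge\theta'-\theta$.
\item Suppose that $x\notin Z$, so that $d(x,F)<\theta$. We have $d(w,F)\ge d(w,F')\ge\theta'\ge\theta$. By continuity, a shortest path from $x$ to $w$ contains a point $y$ with $d(y,F)=\theta$. Since $y\in Z$, we have $d(x,y)\ge u$. Moreover, $d(y,w)\ge d(w,F)-d(y,F)\ge\theta'-\theta$. Adding these two bounds gives $d(x,w)\ge u+\theta'-\theta$.
\end{enumerate}
This proves~\eqref{eq:recede}. The later agent opens a facility, so
\[
u+\theta'-\theta-d(x,x')\le d(x',Z')<d(x',F')\le d(x',z)\le d(x,x')+u.
\]
Rearranging gives (b).
\end{proof}

\noindent\textbf{Theorem~\ref{thm:known}} (restated):
\emph{For every network, $k\ge1$ and $r\ge0$, there is a truthful deterministic mechanism that opens at most $k$ facilities and has maximum cost at most $(4k-2)r$ whenever $\OPT(\vx)\le r$.}

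\begin{proof}
Use the constant increment $4r$, and empty all menus after the $k$'th opening. This mechanism opens at most $k$ facilities, and it is truthful by Corollary~\ref{cor:threshold}.

Let $\OPT(\vx)\le r$, and consider the execution in which the menus are never emptied. The thresholds of any two openings differ by at least $4r$. By Lemma~\ref{lem:window}(b), each cluster therefore opens at most one facility. Hence there are at most $k$ openings, and emptying the menus does not change the outcome.

An agent who acts when fewer than $k$ facilities are open sees a threshold of at most $4(k-1)r$. By Lemma~\ref{lem:window}(a), her cost is at most $4(k-1)r$. This applies in particular to every agent who opens a facility. If an agent acts when $k$ facilities are open, then some member of her cluster has opened one. Her cost is then at most $2r+4(k-1)r$.
\end{proof}

\subsection{Randomized Mechanisms}

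Call a report $x$ \emph{stray} with respect to a nonempty collection $S$ of reports if $d(x,S)>\rho(S)$. Colocated reports of different agents count as different members of a collection.

\begin{lemma}
\label{lem:stray}
In any collection $S$ of at least two reports, at most $k+1$ members are stray with respect to the remaining members.
\end{lemma}

\begin{proof}
Suppose that $k+2$ members are stray. For each such member $i$, let $S_{-i}$ be the collection of the remaining members, and let $a_i=d(x_i,S_{-i})$. Choose $i$ among the $k+2$ so as to minimize $a_i$. The other $k+1$ belong to $S_{-i}$, and any two of them, say $j$ and $l$, satisfy $d(x_j,x_l)\ge a_j\ge a_i$. Thus $\rho(S_{-i})\ge a_i$, so $i$ is not stray. This is a contradiction.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:sample}} (restated):
\emph{For every network, $k\ge1$ and $0<\epsilon\le1$, there is a universally truthful mechanism whose maximum cost is always at most $(4+\epsilon)k\cdot\OPT(\vx)$, and which opens at most $1+19\,\epsilon^{-1}k\lceil\log_2n\rceil$ facilities in expectation.}

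\begin{proof}
Order the agents uniformly at random and use rule~\eqref{eq:rule}. The mechanism is universally truthful by Corollary~\ref{cor:threshold}.

\emph{The cost.} Let $r=\OPT(\vx)$. Among any $k+1$ agents, two share a cluster. Hence $\rho(x_1,\ldots,x_t)\le2r$, and every increment is at most $\epsilon r$. Consider a cluster whose first opening occurs at threshold $a$. By Lemma~\ref{lem:window}(b), each of its openings starts at a threshold in $[a,a+4r]$, and so ends at a threshold of at most $a+4r+\epsilon r$. The threshold never decreases, so these openings raise it by at most $(4+\epsilon)r$ in total. Summing over the clusters shows that the threshold never exceeds $(4+\epsilon)kr$. Now apply Lemma~\ref{lem:window}(a).

\emph{The number of facilities.} The first agent opens one facility. We split the remaining positions in the order into $\lceil\log_2n\rceil$ batches $\{s+1,\ldots,\min(2s,n)\}$, for $s=1,2,4,\ldots$. Fix a batch. Let $S$ be the collection of the first $s$ reports, and let $\sigma=\rho(S)$.

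First consider the agents in the batch who are stray with respect to $S$. Fix a position $t$ in the batch, and condition on the set consisting of the first $s$ agents and the agent in position $t$. Each of these $s+1$ agents is equally likely to be the one in position $t$. By Lemma~\ref{lem:stray}, the agent in position $t$ is stray with probability at most $(k+1)/(s+1)$. The batch therefore contains at most $k+1$ stray agents in expectation, and each opens at most one facility.

Next consider the other agents in the batch. Take an inclusion-maximal subset of $S$ whose pairwise distances exceed $\sigma$. It has at most $k$ members, by the definition of $\rho$, and every report in $S$ is within $\sigma$ of one of them. An agent who is not stray is within $\sigma$ of $S$. These agents can therefore be split into at most $k$ groups, each of diameter at most $4\sigma$. By Lemma~\ref{lem:window}(b), the thresholds of two openings in the same group differ by less than $8\sigma$. Since $\rho$ cannot decrease when reports are added, every opening in the batch raises the threshold by at least $\epsilon\sigma/2$. If a group makes $q\ge2$ openings, then
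\[
(q-1)\,\epsilon\sigma/2<8\sigma.
\]
This is impossible when $\sigma=0$, and it gives $q<16/\epsilon+1$ when $\sigma>0$.

In total, the batch opens at most $(k+1)+k(16/\epsilon+1)\le19k/\epsilon$ facilities in expectation. Summing over the batches completes the proof.
\end{proof}

\noindent\textbf{Corollary~\ref{cor:regular}} (restated):
\emph{On a regular tree of degree at least $\max\{n,3\}$, with agents at vertices, the two guarantees improve to $2kr$ and $(2+\epsilon/2)k\cdot\OPT(\vx)$.}

\begin{proof}
In the two proofs above, the threshold never exceeds $4kr$ and $(4+\epsilon)k\cdot\OPT(\vx)$, respectively. It is therefore enough to improve the bound in Lemma~\ref{lem:window}(a) to $\theta/2$.

Let the agent be at $x$, and let $a=d(x,F)$ before her turn. If $a\ge\theta$, her cost is $0$. Otherwise, since $|F|\le n-1$, some component of $X\setminus\{x\}$ contains no facility. A point of this component at distance $\theta-a$ from $x$ is at distance exactly $\theta$ from $F$, so it is on her menu. Her cost is thus at most $\min\{a,\theta-a\}\le\theta/2$.
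\end{proof}

\section{Proofs for Step III: Lower Bounds}

We first state the descent argument of Alon et al.~\cite{AFPT10} in a general form. It applies whenever all agents have the same type space, and $\cost(x,L)$ denotes the expected cost of type $x$ under a lottery $L$.

\begin{lemma}
\label{lem:descent}
Let $\cM$ be truthful in expectation, let $x_0$ be a type, and let $g$ be a nondecreasing function. Suppose that, starting from $x_0$ and continuing for $T$ generations, each type $x$ is assigned a set $Y(x)$ of $M$ successor types. Suppose also that every lottery $L$ in the range of $\cM$ satisfies $\cost(x_0,L)\ge c_0$ and, for each such $x$,
\begin{equation}
\label{eq:fan}
\frac1M\sum_{y\in Y(x)}\cost(y,L)\ge g\big(\cost(x,L)\big).
\end{equation}
Define $c_{t+1}=g(c_t)$. If $n\ge M^T$, there are types $x_1,\ldots,x_T$ with $x_{t+1}\in Y(x_t)$, and a profile with all types in $\{x_0\}\cup Y(x_0)\cup\cdots\cup Y(x_{T-1})$, in which an agent of type $x_T$ has expected cost at least $c_T$.
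\end{lemma}

\begin{proof}
We construct profiles $\vx^0,\ldots,\vx^T$ such that, in $\vx^t$, at least $M^{T-t}$ agents have type $x_t$ and $\cost(x_t,\cM(\vx^t))\ge c_t$. In $\vx^0$, all agents have type $x_0$.

Given $\vx^t$ with $t<T$, move $M^{T-t-1}$ agents from $x_t$ to each type in $Y(x_t)$, and call the result $\vx^{t+1}$. Carry out these moves one agent at a time. Each move is a unilateral deviation by an agent of type $x_t$, so it cannot lower the expected cost of type $x_t$. Hence $\cost(x_t,\cM(\vx^{t+1}))\ge c_t$. By~\eqref{eq:fan}, some $x_{t+1}\in Y(x_t)$ has expected cost at least $g(c_t)=c_{t+1}$ under $\cM(\vx^{t+1})$. The profile $\vx^T$ is as required.
\end{proof}

\subsection{Trees}

\noindent\textbf{Theorem~\ref{thm:lower}} (restated):
\emph{On a regular tree of degree at least $3$, let $n\ge(2K)^{36k/\epsilon^2}$. There is $r=r(k,K,\epsilon)>0$ such that every mechanism that is truthful in expectation, and opens at most $K$ facilities in expectation, has a profile of vertices with $\OPT(\vx)\le r$ on which some agent has expected cost at least $(1-\epsilon)\,2kr$.}

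\begin{proof}
Set
\[
R=\left\lceil\frac1\epsilon\right\rceil,\qquad h=\left\lceil\frac{4\log_2K+8}{\epsilon}\right\rceil,\qquad T=k(2R-1),\qquad r=Rh.
\]
Fix a vertex $x_0$ and a complete binary subtree of depth $hT$ rooted at $x_0$. Let $Y(x)$ be the set of the $M=2^h$ descendants of $x$ in this subtree at distance $h$ from $x$. Since $T\le4k/\epsilon$ and $h\le9\log_2(2K)/\epsilon$, we have $M^T\le n$.

We verify~\eqref{eq:fan}. Fix a nonempty finite set $F$, whose points may lie anywhere in $X$, including inside edges. Let $y$ be uniformly random in $Y(x)$. For $z\in F$, let $\ell_z$ be the length of the common initial segment of the paths from $x$ to $y$ and from $x$ to $z$. Then $d(y,z)=d(x,z)+h-2\ell_z$, so
\[
d(y,F)\ge d(x,F)+h-2\max_{z\in F}\ell_z.
\]
For an integer $s\ge1$, the event $\ell_z>s-1$ determines the first $s$ edges of the path to $y$. It thus has probability at most $2^{-s}$. By the union bound,
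\[
\E_y\Big[\max_{z\in F}\ell_z\Big]\le\sum_{s\ge1}\min\{1,|F|\,2^{-s}\}\le\log_2|F|+2.
\]
Now let $F$ be drawn from a lottery with $\E[|F|]\le K$. By Jensen's inequality, $\E[\log_2|F|]\le\log_2K$. Since $2\log_2K+4\le\epsilon h/2$, inequality~\eqref{eq:fan} holds with
\[
g(c)=c+(1-\epsilon/2)\,h.
\]
Lemma~\ref{lem:descent}, with $c_0=0$, gives a profile $\vx$ in which some agent has expected cost at least
\[
(1-\epsilon/2)\,hT=(1-\epsilon/2)\Big(1-\frac1{2R}\Big)2kr\ge(1-\epsilon)\,2kr.
\]

It remains to bound the optimum. Every agent in $\vx$ is within distance $h$ of one of $x_0,\ldots,x_{T-1}$, and consecutive terms of this sequence are at distance $h$. Split the sequence into $k$ blocks of $2R-1$ consecutive terms, and place a facility at the middle term of each block. Every agent is then within $(R-1)h+h=r$ of a facility.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
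Let $K=n^{o(1)}$ bound the expected number of facilities, and assume without loss of generality that $K\ge k$. For fixed $k$ and $\epsilon$, the condition $n\ge(2K)^{36k/\epsilon^2}$ holds for all large $n$. The number $r$ in Theorem~\ref{thm:lower} does not depend on the mechanism, so the theorem also applies to a mechanism that is given $r$. The expected maximum cost is at least each agent's expected cost, so the ratio is at least $(1-\epsilon)2k$. The mechanisms of Theorems~\ref{thm:known} and~\ref{thm:sample} open $n^{o(1)}$ facilities, so the remaining claims follow from these theorems and Corollary~\ref{cor:regular}.
\end{proof}

\subsection{Other Domains}

\noindent\textbf{Theorem~\ref{thm:euclid}} (restated):
\emph{There is a dimension $D=\mathrm{poly}(K,1/\epsilon)$ such that, for all large $n$, every mechanism on $\mathbb{R}^D$ that is truthful in expectation and always opens at most $K$ facilities has ratio at least $(1-\epsilon)\,2\sqrt{k}$.}

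\begin{proof}
Set $R=\lceil4/\epsilon\rceil$, $T=kR$, $\eta=\epsilon/(4T)$, $M=\lceil K/\eta^3\rceil$ and $D=TM$. Split the standard basis into $T$ blocks of $M$ vectors, numbered from $0$. Let $x_0$ be the origin. For a point $x$ of generation $t$, let $Y(x)$ consist of the points $x+e$, where $e$ ranges over block $t$.

Fix a set $F$ with $|F|\le K$. Call $e$ \emph{bad} if $\langle z-x,e\rangle>\eta\|z-x\|$ for some $z\in F$. By orthonormality, each $z$ makes at most $1/\eta^2$ vectors bad. Hence at most an $\eta$ fraction of the block is bad. If $e$ is not bad, then every $z\in F$ satisfies
\[
\|x+e-z\|^2\ge\|x-z\|^2+1-2\eta\|x-z\|\ge(1-\eta)\big(\|x-z\|^2+1\big).
\]
The average of $d(y,F)$ over $Y(x)$ is therefore at least $(1-\eta)^{3/2}\sqrt{d(x,F)^2+1}$. This is at least $g(d(x,F))$, where $g(c)=(1-2\eta)\sqrt{c^2+1}$. The function $g$ is convex and nondecreasing on $c\ge0$, so~\eqref{eq:fan} follows from Jensen's inequality. Starting from $c_0=0$, induction gives $c_t\ge(1-2\eta)^t\sqrt t$. Thus $c_T\ge(1-\epsilon/2)\sqrt{kR}$.

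Consider the profile given by Lemma~\ref{lem:descent}. For $j=0,\ldots,k-1$, place a facility at the midpoint of $x_{jR}$ and $x_{(j+1)R}$. For $jR\le t\le(j+1)R$, the point $x_t$ differs from this facility by $\pm1/2$ in $R$ coordinates and agrees with it elsewhere. For $jR\le t<(j+1)R$, a member of $Y(x_t)$ is either $x_{t+1}$, or is obtained from $x_t$ by adding $1$ in a coordinate outside these $R$. Hence $\OPT\le\sqrt{R/4+1}$, and the ratio is at least
\[
(1-\epsilon/2)\cdot2\sqrt k\cdot\sqrt{\frac{R}{R+4}}\ge(1-\epsilon/2)^2\cdot2\sqrt k\ge(1-\epsilon)\,2\sqrt k.\qedhere
\]
\end{proof}

\noindent\textbf{Theorem~\ref{thm:approval}} (restated):
\emph{With sufficiently many candidates and voters, every minimax approval rule that is truthful in expectation has ratio at least $3-\frac{2}{k+1}-\epsilon$.}

\begin{proof}
Set $T=2k+1$ and $M=\lceil2kT/\epsilon\rceil$, and take $T$ disjoint blocks of $M$ candidates, numbered from $0$. Let $x_0=\emptyset$. This type has cost $c_0=k$ under every committee. For a set $x$ of generation $t$, let $Y(x)$ consist of the sets $x\cup\{e\}$, where $e$ ranges over block $t$.

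Adding $e$ to $x$ lowers the cost by $1$ if $e$ is on the committee, and raises it by $1$ otherwise. The committee contains at most $k$ members of the block, so~\eqref{eq:fan} holds with $g(c)=c+1-2k/M$. Lemma~\ref{lem:descent} gives a profile in which some voter has expected cost at least
\[
k+T(1-2k/M)\ge3k+1-\epsilon.
\]

The sets $x_0\subset x_1\subset\cdots\subset x_T$ satisfy $|x_t|=t$, so $x_k$ is a committee. For $0\le t\le2k$, its distance to $x_t$ is $|t-k|\le k$. Its distance to each member of $Y(x_t)$ is therefore at most $k+1$. The optimum is thus at most $k+1$, and the ratio is at least $(3k+1-\epsilon)/(k+1)\ge3-\frac2{k+1}-\epsilon$.
\end{proof}

\end{document}
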